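\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exs}[thm]{Examples}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\MAP}{\mathsf{MAP}}
\newcommand{\Perf}{\mathbb{R}\mathbf{Perf}}
\newcommand{\spec}{\mathbb{R}\mathrm{Spec}\,}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill $\Box$\medskip}

\begin{document}

\title{\textbf{Quadratic forms on derived mapping stacks \\ without orientations}}
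\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Vezzosi proved that the stack of maps from an $\OO$-compact, $\OO$-oriented derived stack $Y$ to a non-degenerate shifted quadratic stack is again non-degenerate quadratic. We show that, in characteristic zero, much less than an orientation is needed. For any $\OO$-compact $Y$, the mapping stack has smooth truncation, and non-degeneracy at one point propagates to its whole connected component. For $Y$ smooth and projective, Vezzosi's conclusion holds for all projective targets if and only if the algebras $H^*(Y',\OO)$ of the connected finite \'etale covers $Y'$ of $Y$ satisfy Poincar\'e duality in a common degree. We prove the same criterion for arbitrary targets for several classes of sources, including some surfaces with ample canonical bundle.
\end{abstract}

\noindent \textbf{Keywords -} Derived algebraic geometry, quadratic forms, mapping stacks, Atiyah class

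\tableofcontents

\section*{Introduction}

Shifted quadratic forms on derived stacks were introduced by Vezzosi in \cite{ve}, as the symmetric counterpart of the shifted symplectic forms of \cite{ptvv}. His main existence result (\cite[Thm. 4.1]{ve}) is modelled on the symplectic one. Let $q$ be a non-degenerate $n$-shifted quadratic form on $\TT_X[m]$, let $Y$ be an $\OO$-compact derived stack, and let $\eta:\Gamma(Y,\OO)\to k[-d]$ be a linear form. Integration against $\eta$ gives an $(n-d)$-shifted quadratic form $q'_\eta$ on $\TT_{\MAP(Y,X)}[m]$. The theorem says that $q'_\eta$ is non-degenerate when $\eta$ is an \emph{$\OO$-orientation}, i.e. when it induces Serre duality for every perfect complex on $Y$. A smooth projective variety has an orientation only if its canonical bundle is trivial.

For $m$ odd, $q$ is a $2$-form and this hypothesis cannot be weakened (Remark \ref{odd}). For $m$ even, which is the case of \emph{quadratic stacks}, we show that it is far from necessary. The reason is that a metric, unlike a symplectic form, has a Levi-Civita connection (Proposition \ref{lc}).

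Our first result (Theorem \ref{main}) holds for \emph{every} $\OO$-compact $Y$ and \emph{every} $\eta$. The truncation of $\MAP(Y,X)$ is smooth, and the locus where $q'_\eta$ is non-degenerate is open and closed. On the components of the constant maps, $q'_\eta$ is non-degenerate exactly when $\eta$ induces duality for the single complex $\OO_Y$. It is non-degenerate everywhere as soon as $\eta$ induces duality for the complexes that admit a connection.

Our second result (Theorem \ref{sharp}) identifies the exact hypothesis. We call $\eta$ a \emph{finite orientation} if it induces duality for the bundles with finite monodromy. If $Y$ is any smooth projective variety, then $q'_\eta$ is non-degenerate for all projective targets \emph{if and only if} $\eta$ is a finite orientation. For simply connected $Y$, this asks only that $H^*(Y,\OO)$ be a Poincar\'e duality algebra. The same equivalence holds with no restriction on the target if $Y$ is birational to a variety with nef anticanonical bundle, and for a class of surfaces that contains some of general type. For instance, there are surfaces $Y$ with ample canonical bundle such that $\MAP(Y,X)$ is non-degenerate $(n-2)$-shifted quadratic for every non-degenerate $n$-shifted quadratic stack $X$ (Examples \ref{examples}). We also treat topological sources.\\

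\noindent \textbf{Earlier work.} The mapping stack theorem of \cite{ptvv} has been extended to sources with boundary (\cite{cal}), to extended field theories (\cite{chs}), and to positive characteristic (\cite{fu}). These extensions keep the orientation, in an absolute or relative form, and we know of no earlier weakening of it in the quadratic case.

The proof of Proposition \ref{lc} is the classical symmetry argument behind the Levi-Civita connection, applied to the tangent Lie algebra of Kapranov and Hennion (\cite{ka,he}). In the $C^\infty$ setting, Bruce proved that Riemannian $Q$-manifolds are unimodular (\cite{br}). Seol proved that a derived intersection of submanifolds has vanishing Atiyah class exactly when it is clean (\cite{se}); our auxiliary Proposition \ref{split} is an algebraic statement of the same kind. The slope argument in Proposition \ref{sources} is the one used by Biswas (\cite{bi}); see \cite{bm} for Calabi--Yau manifolds.\\

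\noindent \textbf{Leftovers.} We have not been able to decide whether a finite orientation suffices when $Y$ is an arbitrary smooth projective variety and, at the same time, $X$ is an arbitrary quadratic stack. In that generality we prove only that it is necessary, and that it is sufficient on the components of the constant maps. Already for $X$ a smooth non-proper variety with a connection on its tangent bundle, we do not know whether every map to $X$ from a simply connected smooth projective variety is constant. Positive characteristic is not treated.\\

\noindent \textbf{Notations and conventions.}
\begin{itemize}
\item $k$ is an algebraically closed field of characteristic zero, and $k=\CC$ in Section \ref{finite}. Over a general $\mathbb{Q}$-algebra, non-degeneracy can be tested on geometric fibers, to which our results apply.
\item Gradings are cohomological and symmetry follows the Koszul rule. Functors are derived, and $\Gamma$ denotes derived global sections.
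\item \emph{Artin stack} means derived Artin stack locally of finite presentation over $k$. The truncation of $X$ is $t_0X$, and $\Perf$ is the derived stack of perfect complexes.
\item As in \cite{ve}, an $n$-shifted quadratic form on a perfect complex $E$ is a map $q:\Sym^2E\to\OO[n]$. It is non-degenerate if its adjoint $q^\flat:E\to E^\vee[n]$ is an equivalence. A \emph{quadratic stack} is an Artin stack $X$ with such a form on $\TT_X$. For $m$ even, an $n$-shifted form on $\TT_X[m]$ is the same as an $(n-2m)$-shifted form on $\TT_X$.
\end{itemize}

\section{Connections on derived quadratic stacks}

\subsection{The Levi-Civita argument}

Let $W$ be a derived stack with a cotangent complex. A perfect complex $E$ on $W$ has an Atiyah class $\at_E:E\to\LL_W\otimes E[1]$. We use the following facts (see \cite[App. A]{stv} and \cite{he}).
\begin{itemize}
\item[(A1)] The class $\at_E$ is natural in $E$ and compatible with pull-backs. It vanishes on $\OO_W[s]$ and satisfies the Leibniz rule for tensor products and duals.
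\item[(A2)] Let $c_E:W\to\Perf$ classify $E$. Under the equivalence $c_E^*\TT_{\Perf}\simeq \mathrm{End}(E)[1]$, the class $\at_E$ is the derivative of $c_E$.
\item[(A3)] Let $W$ be Artin, put $\ell:=\TT_W[-1]$, and view $\at_E$ as a map $a_E:\ell\otimes E\to E$. Then $a_\ell$ is the bracket of a Lie algebra structure on $\ell$; in particular it is antisymmetric (\cite[Thm. 1]{he}).
\end{itemize}

\begin{df} A perfect complex $E$ on $W$ \emph{admits a connection} if $\at_E=0$. On an arbitrary derived stack, a perfect complex admits a connection if it is the pull-back of such a complex.
\end{df}

The two definitions agree when both apply, by (A1). No integrability is required.

\begin{prop}\label{lc} Let $X$ be an Artin stack and $m$ an even integer. If $\TT_X[m]$ carries a non-degenerate shifted quadratic form, then $\TT_X$ admits a connection.
\end{prop}

\pf Since $\TT_X[m]=\ell[m+1]$ and $m+1$ is odd, the form is a non-degenerate \emph{antisymmetric} pairing $b:\ell\otimes\ell\to\OO_X[s]$, for some $s$. Consider
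$$c:=b\circ(a_\ell\otimes \mathrm{id})\in\mathrm{Hom}(\ell^{\otimes 3},\OO_X[s]),$$
where $\mathrm{Hom}$ is taken in the homotopy category. The group $\Sigma_3$ acts on this vector space, and $(12)c=-c$ by (A3).

By (A1) we have $b\circ a_{\ell\otimes\ell}=0$, that is $b([x,y],z)+b(y,[x,z])=0$ with Koszul signs understood. As $b$ is antisymmetric, this reads $(23)c=c$. So the element $(12)(23)$, which has order $3$, sends $c$ to $-c$. Hence $c=0$. Since $b$ is non-degenerate, $a_\ell=0$. \epf

\subsection{Local structure}

\begin{df} An Artin stack is \emph{locally split} if it has a smooth cover by derived schemes $\spec A$, where $A$ has zero differential and is a free graded commutative algebra, on finitely many generators of negative degree, over a smooth $k$-algebra.
\end{df}

The truncation of a locally split stack is smooth.

Let $p$ be a $k$-point of a derived scheme locally of finite presentation. By \cite[Thm. 4.1]{bbj}, $p$ has a Zariski neighbourhood $\spec A$ with the following properties. The algebra $A^0$ is a smooth domain, and the graded algebra $A$ is free over $A^0$ on finitely many generators $x_j$ of negative degree. The module $\Omega:=\Omega^1_A$ is a model for $\LL_A$, and its differential vanishes at $p$.

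We localize $A^0$ at $p$. Write $\mm$ for the kernel of $A\to k$, write $\partial$ for the differentials, and let $\delta:A\to\Omega$ be the universal derivation. The algebra $\mathrm{gr}_\mm A$ is free graded commutative, so Euler's identity gives, for $r\geq1$,
\begin{equation}\label{euler}
a\in\mm^r \ \text{ and }\ \delta a\in\mm^r\Omega\quad\Longrightarrow\quad a\in\mm^{r+1}.
\end{equation}
Applying this to $a=\partial x_j$ and $r=1$, we get $\partial A\subset\mm^2$. Moreover, if $\partial A\subset \mm^e$, then $\partial\delta=\delta\partial$ gives
\begin{equation}\label{omega}
\partial\Omega\subset\mm^{e-1}\Omega,\qquad \partial(\mm\Omega)\subset\mm^e\Omega .
\end{equation}

Since $A$ is local, every perfect $A$-module has a minimal model $M$. This is a semi-free module with a finite basis $(w_i)$ such that $\partial w_j=\sum_i a_{ij}w_i$ with all $a_{ij}\in\mm$.

\begin{lem}\label{order} If $\partial A\subset\mm^e$ and $M$ admits a connection, then all the $a_{ij}$ lie in $\mm^e$.
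\end{lem}

\pf Suppose that all the $a_{ij}$ lie in $\mm^r$, with $1\le r\le e-1$. Up to sign, $\at_M$ is represented by the $A$-linear map $w_j\mapsto\sum_i\delta a_{ij}\otimes w_i$. By hypothesis this map equals $\partial h-h\partial$ for some $A$-linear $h:M\to\Omega\otimes_AM$. By (\ref{omega}), $(\partial h-h\partial)(w_j)$ lies in $\mm^r\Omega\otimes_AM$. Hence $\delta a_{ij}\in\mm^r\Omega$, and $a_{ij}\in\mm^{r+1}$ by (\ref{euler}). We conclude by induction on $r$. \epf

\begin{cor}\label{free} Let $E$ be a perfect complex admitting a connection on a smooth $k$-scheme. Then its cohomology sheaves are vector bundles admitting connections.
\end{cor}

\pf On a local ring of the scheme we have $\partial=0$. So Lemma \ref{order} applies for every $e$, and the minimal model of $E$ has zero differential. This proves local freeness. The vanishing of $\at_E$ means that the first jet triangle $\Omega^1\otimes E\to J^1E\to E$ splits. The functor $J^1$ is exact, so taking cohomology splits the jet sequence of each $\mathcal{H}^i(E)$. \epf

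\begin{prop}\label{split} Let $W$ be an Artin stack such that $u^*\TT_W$ admits a connection for every smooth map $u:\spec A\to W$. Then $W$ is locally split.
\end{prop}

\pf Take a smooth chart $u$ with $A$ as above. We show that $\partial=0$. Since $A$ embeds in its localization at $p$, we may work in the latter. There $\bigcap_e\mm^e=0$, by Krull's theorem applied in each degree. So it is enough to show that $\partial A\subset\mm^e$ implies $\partial A\subset\mm^{e+1}$, for $e\ge2$.

Let $M$ be a minimal model of $u^*\LL_W$, and let $\varphi:M\to\Omega$ represent the cotangent map of $u$. As $u$ is smooth, $\LL_u\otimes_Ak$ has no cohomology in negative degrees. Both $M\otimes_Ak$ and $\Omega\otimes_Ak$ have zero differential, so $\varphi\otimes_Ak$ is surjective in negative degrees. Thus, for each generator $x_j$, there is a $k$-linear combination $w$ of the $w_i$ such that
$$\varphi(w)=\delta x_j+\omega,\qquad \omega\in\mm\Omega.$$
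By Lemma \ref{order}, $\partial w\in\mm^eM$. Together with (\ref{omega}) this gives
$$\delta(\partial x_j)=\varphi(\partial w)-\partial\omega\in\mm^e\Omega .$$
Hence $\partial x_j\in\mm^{e+1}$ by (\ref{euler}). Since $\partial$ is an $A^0$-linear derivation, $\partial A\subset\mm^{e+1}$. \epf

Combining Propositions \ref{lc} and \ref{split}, we get the following

\begin{cor}\label{smooth} Every non-degenerate shifted quadratic stack is locally split. In particular, the non-degenerate fiber products of \cite[Thm. 4.7]{ve} have smooth truncation.
\end{cor}

\section{The existence theorem for general sources}

Let $Y$ be an $\OO$-compact derived stack (\cite[Def. 2.1]{ptvv}), and put $Y_A:=Y\times\spec A$. This means that, for all $A$, the object $\OO_{Y_A}$ is compact and $\Gamma(Y_A,-)$ preserves perfect complexes. It follows that $\Gamma(Y_A,E)$ commutes with base change in $A$, for $E$ perfect. If $W$ has a perfect cotangent complex, then so does $\MAP(Y,W)$. Its tangent complex at $F:Y_A\to W$ is $\Gamma(Y_A,F^*\TT_W)$, functorially in $W$ (\cite[\S 2.1]{ptvv}).

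Fix any map $\eta:\Gamma(Y,\OO)\to k[-d]$. For $E$ perfect on $Y_A$, the cup product followed by $\eta$ defines a map
$$D_\eta(E):\Gamma(Y_A,E)\longrightarrow\Gamma(Y_A,E^\vee)^\vee[-d].$$

\begin{df} We say that $\eta$ is \emph{perfect on} $E$ if $D_\eta(E)$ is an equivalence. We call $\eta$ a \emph{weak orientation} if it is perfect on every perfect complex on $Y$ that admits a connection.
\end{df}

The complexes on which $\eta$ is perfect are closed under shifts, extensions and direct summands. By definition, $\eta$ is an $\OO$-orientation when it is perfect on all $E$, for all $A$.

Let $q$ be a non-degenerate $n$-shifted quadratic form on $\TT_X[m]$. At a point $F:Y_A\to X$, put $E:=F^*\TT_X[m]$. Vezzosi's form $q'_\eta$ is the composite
$$\Sym^2_A\Gamma(Y_A,E)\longrightarrow\Gamma(Y_A,\Sym^2E)\stackrel{q}{\longrightarrow}\Gamma(Y_A,\OO)[n]\stackrel{\eta}{\longrightarrow}A[n-d].$$
Its adjoint is $D_\eta(E)$ followed by the equivalence induced by $q^\flat$. Therefore
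\begin{equation}\label{cone}
\mathrm{cone}\big((q'_\eta)^\flat\big)_F\simeq \mathrm{cone}\big(D_\eta(F^*\TT_X)\big)[m].
\end{equation}

\begin{lem}\label{transfer} Let $E$ be a perfect complex admitting a connection on an Artin stack $X$, and let $F:Y_A\to X$ be a map. Then the $A$-modules $\Gamma(Y_A,F^*E)$ and $\mathrm{cone}(D_\eta(F^*E))$ admit connections.
\end{lem}

\pf Both constructions send perfect complexes on $Y_A$ to perfect $A$-modules, compatibly with base change. So each defines a map of derived stacks $\Phi:\MAP(Y,\Perf)\to\Perf$. The module in question is classified by the composite
$$\spec A\stackrel{F}{\longrightarrow}\MAP(Y,X)\longrightarrow\MAP(Y,\Perf)\stackrel{\Phi}{\longrightarrow}\Perf ,$$
whose middle arrow is induced by $c_E$. The tangent map of this arrow at $F$ is obtained by applying $\Gamma(Y_A,F^*(-))$ to the tangent map of $c_E$, which is zero by (A2). So the composite has zero derivative, and we apply (A2) again. \epf

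\begin{thm}\label{main} Let $X$ be an Artin stack, $m$ an even integer, and $q$ a non-degenerate $n$-shifted quadratic form on $\TT_X[m]$. Let $Y$ be an $\OO$-compact derived stack such that $Z:=\MAP(Y,X)$ is Artin, and let $\eta:\Gamma(Y,\OO)\to k[-d]$ be any map.
\begin{enumerate}
\item The stack $Z$ is locally split. In particular $t_0Z$ is smooth.
\item Let $f:Y\to X$ be a map. The $(n-d)$-shifted form $q'_\eta$ is non-degenerate on the whole connected component of $f$ if and only if $\eta$ is perfect on the single complex $f^*\TT_X$.
\item Let $x\in X(k)$ be a point with $\TT_{X,x}\neq0$. Then $q'_\eta$ is non-degenerate on the component of the constant map $x$ if and only if $(a,b)\mapsto\eta(ab)$ is a perfect pairing on $H^*(Y,\OO)$.
\item If $\eta$ is a weak orientation, then $q'_\eta$ is non-degenerate on all of $Z$.
\end{enumerate}
\end{thm}

\pf By Proposition \ref{lc}, Lemma \ref{transfer} applies to $E=\TT_X$. So the pull-back of $\TT_Z$ to any affine derived scheme admits a connection, and (1) follows from Proposition \ref{split}.

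Let $C$ be the cone of $(q'_\eta)^\flat$. It is a perfect complex on $Z$, and $q'_\eta$ is non-degenerate exactly off its support. By (1), $t_0Z$ has a smooth cover by connected smooth affine schemes $S$. By (\ref{cone}) and Lemma \ref{transfer}, $C|_S$ admits a connection. Its cohomology sheaves are then locally free, by Corollary \ref{free}, so its support is either empty or all of $S$. Smooth maps are open, hence the support of $C$ is open and closed. By (\ref{cone}), it misses $f$ if and only if $\eta$ is perfect on $f^*\TT_X$. This proves (2).

If $f$ is the constant map $x$, then $f^*\TT_X$ is a non-zero sum of shifts of $\OO_Y$, which gives (3). Finally, every component of $Z$ contains a $k$-point $f$, and $f^*\TT_X$ admits a connection. This gives (4). \epf

\begin{rmk}\label{odd}\emph{The parity of $m$ is essential. For $m$ odd, take $X=\Perf$ (or its Artin open substacks) with the trace form of \cite[Prop. 4.2]{ve}. Any perfect complex $E$ on $Y_A$ is a summand of $\mathrm{End}(E\oplus\OO)$. So, by (\ref{cone}), $q'_\eta$ is non-degenerate only if $\eta$ is an $\OO$-orientation. Parts (2) and (3) also fail. The stack $\MAP(\PP^1,\mathrm{B}SL_2)$ is connected, and for $d=0$ and $\eta\ne0$ the form is non-degenerate at the trivial bundle but not at $\OO(1)\oplus\OO(-1)$.}
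\end{rmk}

\section{Finite orientations and the sharp existence theorem}\label{finite}

In this section $k=\CC$. Unless otherwise stated, $Y$ is either a connected smooth projective variety or the constant stack of a finite connected CW complex. In the first case a \emph{finite cover} means a connected finite \'etale cover, and in the second a connected finite covering space.

\subsection{Finite orientations}

A vector bundle on $Y$ is called \emph{finite} if it is the pull-back of a representation of a finite group $G$ along a map $Y\to \mathrm{B}G$.

\begin{df} A map $\eta:\Gamma(Y,\OO)\to\CC[-d]$ is a \emph{finite orientation} of degree $d$ if it is perfect on every finite bundle.
\end{df}

Since $\LL_{\mathrm{B}G}=0$, a weak orientation is a finite orientation. Recall that a finite dimensional graded algebra $H$ is a \emph{Poincar\'e duality algebra of degree $d$} if $\dim H^d=1$ and all the products $H^i\times H^{d-i}\to H^d$ are perfect pairings.

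\begin{lem}\label{covers} The map $\eta$ is a finite orientation if and only if $\eta\neq0$ and $H^*(Y',\OO)$ is a Poincar\'e duality algebra of degree $d$ for every finite cover $p:Y'\to Y$. In this case $\eta\circ\mathrm{tr}_p$ is a finite orientation of $Y'$.
\end{lem}

\pf The bundles $p_*\OO$ are finite, and every finite bundle is a summand of a sum of these. The trace identifies $p_*\OO$ with its dual. So $\eta$ is a finite orientation if and only if $(a,b)\mapsto\eta(\mathrm{tr}_p(ab))$ is a perfect pairing on $H^*(Y',\OO)$ for every $p$. Both claims follow, because $H^0(Y',\OO)=\CC$ and $\mathrm{tr}_p$ is surjective on cohomology. \epf

\subsection{Virtually abelian bundles}

In this subsection $Y$ is a connected smooth projective variety.

\begin{df} A vector bundle on $Y$ is \emph{virtually abelian} if its pull-back to some finite cover $Y'$ is an iterated extension of line bundles in $\Pic^0(Y')$.
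\end{df}

\begin{prop}\label{va} A finite orientation of $Y$ is perfect on every virtually abelian bundle.
\end{prop}

\pf A virtually abelian bundle $E$ is a summand of $p_*p^*E$. For a suitable cover $p:Y'\to Y$, the latter is an iterated extension of bundles $p_*L$ with $L\in\Pic^0(Y')$. Now $\eta$ is perfect on $p_*L$ if and only if $\eta\circ\mathrm{tr}_p$ is perfect on $L$. By Lemma \ref{covers}, we may therefore assume that $E=L\in\Pic^0(Y)$. If $L$ is torsion, it is a finite bundle. So it suffices to prove that $H^*(Y,L)=0$ for every non-torsion $L\in\Pic^0(Y)$.

We first claim that every finite cover $Y'$ satisfies
\begin{equation}\label{bound}
\dim H^i(Y',\OO)\le\binom{\dim Y}{i}.
\end{equation}
By Hodge theory, complex conjugation is an antilinear algebra isomorphism between $H^*(Y',\OO)$ and the algebra $H^0(Y',\Omega^*)$ of holomorphic forms. So the latter is a Poincar\'e duality algebra of degree $d$. Choose a non-zero $d$-form $\sigma$ and a basis $(\alpha_j)$ of the $i$-forms. There are $(d-i)$-forms $\beta_l$ with $\alpha_j\wedge\beta_j=\sigma$, and $\alpha_j\wedge\beta_l=0$ for $j\ne l$. Hence the values of the $\alpha_j$ are linearly independent at any point where $\sigma\neq0$. This proves (\ref{bound}).

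By the theorems of Green--Lazarsfeld and Simpson (\cite{gl,si93}), the set
$$S^i:=\{L\in\Pic^0(Y)\mid H^i(Y,L)\neq0\}$$
is a finite union of translates of abelian subvarieties by torsion points. If it contains a non-torsion point, it therefore contains infinitely many torsion points. A finite subgroup $\Lambda\subset\Pic^0(Y)$ defines a finite cover $p:Y_\Lambda\to Y$ with $p_*\OO=\bigoplus_{L\in\Lambda}L$. Thus
$$\dim H^i(Y_\Lambda,\OO)\ge\#(\Lambda\cap S^i).$$
The right hand side would be unbounded, contradicting (\ref{bound}). \epf

\begin{prop}\label{sources} Suppose that $Y$ is birational to a smooth projective variety $Y_0$ of one of the following kinds:
\begin{itemize}
\item[(a)] $-K_{Y_0}$ is nef;
\item[(b)] $Y_0$ is a surface with virtually abelian fundamental group, carrying an effective ample divisor all of whose components have geometric genus at most $1$.
\end{itemize}
Then every vector bundle on $Y$ that admits a connection is virtually abelian.
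\end{prop}

\pf Assume first that $Y=Y_0$, and let $E$ admit a connection. Its rational Chern classes vanish (\cite{at}). We show that $E$ is slope semistable for some polarization.

In case (a), fix any polarization. By Ou's theorem (\cite{ou}), every torsion-free quotient of $T_Y$ has non-negative degree. If $E$ is unstable, let $E_1$ be its maximal destabilizing subsheaf. The connection induces an $\OO_Y$-linear map $T_Y\otimes E_1\to E/E_1$. This map is zero, because
$$\mu_{\min}(T_Y)+\mu(E_1)>\mu_{\max}(E/E_1).$$
So $E_1$ inherits a connection. It is then locally free of degree zero, a contradiction.

In case (b), polarize $Y$ by the given divisor $D=\sum a_iD_i$. Let $E_1\subset E$ be a saturated subsheaf of rank $r$. The map $\det E_1\to\bigwedge^rE$ vanishes at only finitely many points, so it is non-zero on the normalization of each $D_i$. On this curve $\bigwedge^rE$ is semistable of degree zero, by case (a). Hence $\det E_1\cdot D_i\le0$ for all $i$, and $E$ is semistable.

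A semistable bundle with vanishing Chern classes is an iterated extension of unitary flat bundles (\cite[Thms. 1 and 2]{si92}). In both cases $\pi_1(Y)$ is virtually abelian; in case (a) this is P\u aun's theorem (see \cite{ch}). On a finite cover with free abelian fundamental group, a unitary flat bundle is a sum of line bundles in $\Pic^0$. So $E$ is virtually abelian.

By weak factorization (\cite{akmw}), it remains to show that the conclusion is invariant under a blow-up $g:Y^+\to Y^-$ with smooth center. By case (a), a bundle with a connection on a projective space is trivial. So a bundle with a connection on $Y^+$ is trivial on the fibers of $g$, and is therefore the pull-back of a bundle on $Y^-$ (\cite{is}). The connection descends, since the center has codimension at least two. Finally, $g^*$ identifies finite covers and their groups $\Pic^0$, and it preserves $\mathrm{Ext}$ groups between bundles. Hence a bundle $E$ on $Y^-$ is virtually abelian if and only if $g^*E$ is. \epf

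\subsection{The sharp existence theorem}

We call an Artin stack $X$ \emph{projective} if $t_0X\simeq[M/G]$, with $M$ a projective scheme and $G$ a finite group. As in Theorem \ref{main}, we only consider targets for which $\MAP(Y,X)$ is Artin.

\begin{thm}\label{sharp} Consider a source $Y$ and a class of targets $X$ as in one of the following cases.
\begin{enumerate}
\item $Y$ is any connected smooth projective variety, and $X$ is projective.
\item $Y$ is as in Proposition \ref{sources}, and $X$ is any Artin stack.
\item $Y$ is any finite connected CW complex, and $X$ is an Artin stack whose $\CC$-points have quasi-compact automorphism stacks.
\end{enumerate}
For a map $\eta:\Gamma(Y,\OO)\to\CC[-d]$, the following are equivalent.
\begin{itemize}
\item[(i)] For every $X$ in the class, every even $m$, every $n$, and every non-degenerate $n$-shifted quadratic form $q$ on $\TT_X[m]$, the $(n-d)$-shifted form $q'_\eta$ on $\TT_{\MAP(Y,X)}[m]$ is non-degenerate.
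\item[(ii)] The map $\eta$ is a finite orientation. That is, $\eta\ne0$ and $H^*(Y',\OO)$ is a Poincar\'e duality algebra of degree $d$ for every finite cover $Y'\to Y$.
\end{itemize}
\end{thm}

\pf Assume (i), and let $V$ be a representation of a finite group $G$. Put
$$X:=\big[\,\spec\Sym\big((V\oplus V^\vee)[1]\big)\,/\,G\,\big].$$
Its truncation is $\mathrm{B}G$, so $X$ belongs to all three classes. Its tangent complex is the pull-back of $V[-1]\oplus V^\vee[-1]$, which carries the non-degenerate $(-2)$-shifted hyperbolic form. The stack $\MAP(Y,X)$ is Artin, being the total space of a perfect complex on
$$\MAP(Y,\mathrm{B}G)\simeq[\mathrm{Hom}(\pi_1Y,G)/G].$$
Given $f:Y\to \mathrm{B}G$, apply (\ref{cone}) at the point $Y\to \mathrm{B}G\to X$. It shows that $\eta$ is perfect on $f^*V$. This proves (ii).

Conversely, assume (ii). By Theorem \ref{main} (2), we must show that $\eta$ is perfect on $f^*\TT_X$ for every $f:Y\to X$. It is enough to do this for each cohomology sheaf of $f^*\TT_X$. Recall that $\TT_X$ admits a connection, by Proposition \ref{lc}.

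\emph{Case 1.} Write $t_0X=[M/G]$. The scheme $M$ is smooth, by Corollary \ref{smooth}. By Corollary \ref{free}, the sheaves $\mathcal{H}^i(\TT_X|_M)$ are vector bundles with connections, and so is $\Omega^1_M=\mathcal{H}^0(\LL_X|_M)$.

We use two classical theorems. First, a connected projective manifold whose tangent bundle has a holomorphic connection has a finite \'etale cover by an abelian variety (\cite{iko}, a consequence of Yau's theorem). Second, a bundle with a holomorphic connection on an abelian variety is an iterated extension of line bundles in $\Pic^0$ (\cite{ma}).

By the first, there is a finite \'etale surjection $P\to t_0X$, with $P$ a disjoint union of abelian varieties. The map $f$ factors through $t_0X$, and a connected component of $Y\times_{t_0X}P$ is a finite cover of $Y$ mapping to $P$. By the second, the bundles $\mathcal{H}^i(f^*\TT_X)$ are then virtually abelian. We conclude by Proposition \ref{va}.

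\emph{Case 2.} The sheaves $\mathcal{H}^i(f^*\TT_X)$ are vector bundles with connections, by Corollary \ref{free}. We conclude by Propositions \ref{sources} and \ref{va}.

\emph{Case 3.} Let $x$ be the image of a base point, and let $\Omega_xX$ be its automorphism stack. The monodromy of the local system $\mathcal{H}^i(f^*\TT_X)$ factors through the action of $\Omega_xX$ on $H^i(\TT_{X,x})$. This action comes from the homomorphism $\Omega_xX\to\mathrm{Aut}(\TT_{X,x})$ obtained by looping $c_{\TT_X}$. By (A2), its derivative vanishes at the identity, hence at every $\CC$-point.

So, for any connected smooth scheme $S$ mapping to $\Omega_xX$, the induced map $S\to GL(H^i(\TT_{X,x}))$ is constant. By quasi-compactness, finitely many such $S$ cover all the $\CC$-points of $\Omega_xX$. Thus the monodromy is finite, and $\mathcal{H}^i(f^*\TT_X)$ is a finite bundle. \epf

\begin{exs}\label{examples}\emph{None of the following sources has an $\OO$-orientation.
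\begin{enumerate}
\item Let $Y$ be a non-trivial smooth blow-up of a $d$-dimensional projective manifold with trivial canonical bundle, or the product of such a manifold with a Fano manifold of positive dimension. Then $Y$ has a finite orientation of degree $d$, and case 2 applies.
\item A simply connected projective surface has a finite orientation if and only if $p_g\le1$. Its degree is $2p_g$. So case 1 applies to all simply connected surfaces of general type with $p_g\le 1$.
\item Let $\pi:Y\to\PP^2$ be the smooth $(\mathbb{Z}/2)^2$-cover branched along two smooth cubics $F_1=0$, $F_2=0$ and the line at infinity, with normal crossings. Over the affine plane it is given by $z_1^2=F_1$, $z_2^2=F_2$. We have
$$\pi_*\OO_Y=\OO\oplus\OO(-2)^{\oplus2}\oplus\OO(-3),\qquad 2K_Y=\pi^*\OO(1).$$
So $K_Y$ is ample and $K_Y^2=p_g=1$. These are Kunev's surfaces, and they are simply connected (\cite{cat}).\\
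Choose $F_2=F_1+\lambda Q$, with $F_1$ a general cubic, $\lambda$ a general linear form and $Q$ a general quadratic form. The preimage of the line $\lambda=0$ is an ample divisor with two components, $z_1=\pm z_2$. Each is a double cover of the line branched at four points, hence has genus $1$. So case 2 applies. For \emph{every} non-degenerate $n$-shifted quadratic stack $X$, the $(n-2)$-shifted form on $\MAP(Y,X)$ is non-degenerate.
\item Let $Y$ be the presentation complex of the group $\langle a,t\mid tat^{-1}=a^2\rangle$. Its finite covers have Euler characteristic $0$. Their fundamental groups are of the form $\mathbb{Z}[1/2]\rtimes\mathbb{Z}$, with the generator acting by $2^r$ for some $r\ge1$. So they have the rational cohomology of a circle, and case 3 applies with $d=1$. There is no $\OO$-orientation, since one of the rank one local systems $t\mapsto2^{\pm1}$ has non-zero $H^2$.
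\item An Enriques surface has $H^*(Y,\OO)=\CC$, so Theorem \ref{main} (3) applies with $d=0$. Its K3 cover shows that it has no finite orientation. Thus, for suitable $X$, the form $q'_\eta$ is non-degenerate on some components and degenerate on others.
\end{enumerate}}
\end{exs}

\begin{rmk}\emph{Case 1 fails for non-reduced projective $Y$. Let $C$ be an elliptic curve, let $L\in\Pic^0(C)$ be non-torsion, and put $Y:=\mathrm{Spec}_C(\OO\oplus L^{-1})$, the split square-zero extension. Finite bundles have the same cohomology on $Y$ as on $C$, so $Y$ has a finite orientation $\eta$ of degree $1$. But $H^*(Y,L)\ne0$ and $H^*(Y,L^{-1})=0$, so $\eta$ is not perfect on $L$.\\
Now let $X$ be the relative spectrum over $C$ of $\Sym((L\oplus L^{-1})[1]\oplus\OO[2])$. A connection on $L$ identifies $\TT_X$ with the pull-back of $\OO\oplus(L\oplus L^{-1})[-1]\oplus\OO[-2]$, which has a hyperbolic $(-2)$-shifted form. By (\ref{cone}), $q'_\eta$ is degenerate at the point $Y\to C\to X$.}
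\end{rmk}

\end{document}
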